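\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}{Problem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title[Factorial Ratios, Root Lattices, and Step Functions]
{Factorial Ratios, Root Lattices, and Vasyunin's Step Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bober proved Vasyunin's conjecture that the balanced integral factorial ratios
with one more factorial in the denominator than in the numerator consist of
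three infinite families and $52$ sporadic examples. We give a short,
self-contained proof that can be checked by hand. It uses neither the
Beukers--Heckman classification nor a computer search. The Taylor coefficients
of a rational function attached to the ratio are inner products of vectors of
norm $2$. The lattice spanned by these vectors either produces one of the three
families, or has rank at most $8$ and determinant at most $4$.
\end{abstract}

\maketitle

\section{Introduction}

Vasyunin's work \cite{V} on the Nyman--Beurling criterion for the Riemann
hypothesis leads to the following question.

\begin{prob}\label{prob-step}
For which positive integers $m_1,\dots,m_{2N+1}$ does the function
\begin{equation}\label{phi}
 \phi(x)=\sum_{k=1}^{N}\floor{\frac{x}{m_k}}
        -\sum_{k=N+1}^{2N+1}\floor{\frac{x}{m_k}}
\end{equation}
take no values other than $0$ and $1$?
\end{prob}

A criterion of Landau \cite{L} turns this into a question about divisibility.

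\begin{prob}\label{prob-ratio}
Let $\ba=(a_1,\dots,a_K)$ and $\bb=(b_1,\dots,b_{K+1})$ be lists of positive
integers with equal sums. When is
\[
 u_n(\ba,\bb)=\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_{K+1}n)!}
\]
an integer for every $n\ge 0$?
\end{prob}

Vasyunin found the solutions, and Bober \cite[Theorems 1.1 and 1.2]{B} proved
that there are no others. We give a simpler proof of Bober's two theorems, which
are as follows. The order of the entries within a list is ignored throughout.

\begin{thm}\label{thm-step}
Assume that $\gcd(m_1,\dots,m_{2N+1})=1$ and that $m_i\ne m_j$ whenever
$i\le N<j$. The function \eqref{phi} has all of its values in $\{0,1\}$ exactly
when $(m_1,\dots,m_N;\,m_{N+1},\dots,m_{2N+1})$ is
\begin{enumerate}
\item one of the tuples
\begin{gather*}
 \bigl(ab;\ b(a+b),\,a(a+b)\bigr),\\
 \lambda\cdot\bigl(b(a-b),\,2a(a-b);\ 2b(a-b),\,a(a-b),\,2ab\bigr)\qquad(a>b),\\
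 \lambda\cdot\bigl(b(a+b),\,a(a+b);\ 2b(a+b),\,2a(a+b),\,2ab\bigr),
\end{gather*}
where $a,b$ are coprime positive integers, $\lambda=\frac12$ if both are odd,
and $\lambda=1$ otherwise; or
\item $(M/a_1,\dots,M/a_N;\,M/b_1,\dots,M/b_{N+1})$, where $(\ba,\bb)$ is one of
the $52$ pairs in Table~\ref{tab-sporadic} and $M$ is the least common multiple
of its entries.
\end{enumerate}
\end{thm}

Call the pair $(\ba,\bb)$ \emph{primitive} if no $a_k$ equals any $b_l$ and the
$2K+1$ entries have greatest common divisor $1$. Theorem~\ref{thm-step} will be
deduced from the main theorem.

\begin{thm}\label{thm-main}
Let $(\ba,\bb)$ be a primitive pair as in Problem~\ref{prob-ratio}. The numbers
$u_n=u_n(\ba,\bb)$ are all integers exactly when
\begin{enumerate}
\item for some coprime positive integers $a,b$, the sequence is one of
\begin{align}
 u_n&=\frac{((a+b)n)!}{(an)!\,(bn)!},\label{fam1}\\
 u_n&=\frac{(2an)!\,(bn)!}{(an)!\,(2bn)!\,((a-b)n)!}\qquad(a>b),\label{fam2}\\
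 u_n&=\frac{(2an)!\,(2bn)!}{(an)!\,(bn)!\,((a+b)n)!};\label{fam3}
\end{align}
or
\item $(\ba,\bb)$ is one of the $52$ pairs in Table~\ref{tab-sporadic}.
\end{enumerate}
\end{thm}

Here is the idea. Expand
\begin{equation}\label{F}
 F(z)=\frac{(1-z^{b_1})\cdots(1-z^{b_{K+1}})}{(1-z^{a_1})\cdots(1-z^{a_K})}
     =1+\sum_{k\ge1}c_kz^k,\qquad c_k\in\Z.
\end{equation}
If the $u_n$ are integers, partial fractions show that $c_k=\ip{v}{g^kv}$ for an
isometry $g$ and a vector $v$ with $\ip vv=2$. The vectors $g^kv$ therefore span
a root lattice. Unless this lattice is $D_4$, $E_6$, $E_7$ or $E_8$, the map $g$
is a signed permutation of coordinates, and summing geometric series gives the
three families. In the four remaining cases the determinant leaves only a few
possible denominators for $F$, and the numerators are found by comparing angles.

\subsection{Relation to earlier work}
Rodriguez-Villegas \cite{RV} observed that integrality of the $u_n$ amounts to
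the interlacing of the zeros and poles of $F$, and hence to the algebraicity of
$\sum u_nz^n$. Bober's proof combines this with the classification of finite
hypergeometric groups by Beukers and Heckman \cite{BH}, which in turn depends on
the Shephard--Todd classification of complex reflection groups. Soundararajan
\cite{S} later gave an elementary proof through $L^2$ norms of sums of sawtooth
functions. His method also gives information about ratios with more factorials
in the denominator, but for Theorem~\ref{thm-main} it needs a long case analysis
and computer searches.

The closest precursor of our argument is the final remark of \cite{RV}. It states
without proof that the solutions follow an $ADE$ pattern, with infinite families
of types $A$ and $D$ and with $10$, $10$ and $30$ sporadic examples of types
$E_6$, $E_7$ and $E_8$. We obtain these counts, together with two examples in
rank $4$.

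Several of our tools are also known. The link between interlacing and
definiteness is in \cite[\S4]{BH}. The lattice of Section~\ref{sec-lattice} is
the skew Bezoutian studied by Jouve and Rodriguez-Villegas \cite{JRV}, who
express its determinant as a resultant. It is also the hypergeometric lattice of
Iwasaki and Takada \cite{IT1}, who use the resultant in \cite[\S2]{IT2} to
restrict values at $\pm1$, as we do. Lemma~\ref{lem-ADE} is textbook material on
root lattices \cite{CS,E}. Using root systems to separate infinite families from
exceptions is a method familiar from Cameron, Goethals, Seidel and Shult
\cite{CGSS}. Our contribution is to make a complete proof out of these tools, by
means of Lemmas~\ref{lem-families} and~\ref{lem-sporadic}. None of the cited
results is assumed: the parts we need are proved below.

\subsection{Notation}
We write $e(x)=e^{2\pi ix}$ and $\{x\}=x-\floor x$, and $\Phi_m$ is the $m$th
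cyclotomic polynomial. The \emph{norm} of a vector $x$ is $\ip xx$. The standard
basis of $\Z^n$ is $\epsilon_1,\dots,\epsilon_n$, and a \emph{signed permutation}
is a linear map that permutes the vectors $\pm\epsilon_i$.

\section{Preliminary Definitions}

From now on $\ba$ and $\bb$ are as in Problem~\ref{prob-ratio} and $F$ is given
by \eqref{F}. The zeros and poles of $F$ are roots of unity, $z=1$ is a simple
zero, and
\[
 F(0)=1,\qquad F(\infty)=-1.
\]

\begin{defi}
Write $F=Q/P$ in lowest terms with $P(0)=Q(0)=1$, and let $d=\deg P=\deg Q$. Thus
$P$ is a product of polynomials $\Phi_m$ with $m\ge2$. We say that $F$ is
\emph{interlacing} if its zeros and poles are all simple and alternate around the
unit circle.
\end{defi}

For the families \eqref{fam1}, \eqref{fam2} and \eqref{fam3}, the function $F$ is
respectively
\begin{equation}\label{Ffam}
 \frac{(1-z^a)(1-z^b)}{1-z^{a+b}},\qquad
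 \frac{(1+z^b)(1-z^{a-b})}{1+z^a},\qquad
 \frac{1-z^{a+b}}{(1+z^a)(1+z^b)}.
\end{equation}

\begin{lem}\label{lem-unique}
The function $F$ determines $(\ba,\bb)$ up to the cancellation of common entries.
If there are no common entries, then $F$ is a power series in $z^r$ if and only
if $r$ divides every entry.
\end{lem}

\begin{proof}
A finite product $\prod_n(1-z^n)^{\gamma_n}$ whose first nonzero exponent is
$\gamma_m$ has the expansion $1-\gamma_mz^m+\cdots$. For the first claim, apply
this to the quotient of two expressions for $F$. For the second, apply it to the
part of \eqref{F} coming from the entries not divisible by $r$.
\end{proof}

\section{From step functions to factorial ratios: Problems \ref{prob-step} and
\ref{prob-ratio} compared}

Put
\[
 f(x)=\sum_{k=1}^K\floor{a_kx}-\sum_{l=1}^{K+1}\floor{b_lx}
     =\sum_{l=1}^{K+1}\{b_lx\}-\sum_{k=1}^K\{a_kx\}.
\]
This is a right-continuous step function of period $1$, with $f(0)=0$.

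\begin{lem}[Landau \cite{L}, Rodriguez-Villegas \cite{RV}]\label{lem-landau}
The following are equivalent.
\begin{enumerate}
\item Every $u_n(\ba,\bb)$ is an integer.
\item $f\ge0$.
\item $f$ takes only the values $0$ and $1$.
\item $F$ is interlacing.
\end{enumerate}
\end{lem}

\begin{proof}
By Legendre's formula, the exponent of a prime $p$ in $u_n$ is
$\sum_{j\ge1}f(n/p^j)$, so (ii) implies (i). If (ii) fails, then $f<0$ on a
subinterval of $(0,1)$. For a large prime $p$ this interval contains a fraction
$n/p$, while $f$ vanishes on $[0,1/p]$. The exponent of $p$ in $u_n$ is then
$f(n/p)<0$, so (i) fails.

Outside a discrete set we have $f(x)+f(-x)=1$, so (ii) and (iii) are equivalent.

The jump of $f$ at $x$ is $\#\{k:a_kx\in\Z\}-\#\{l:b_lx\in\Z\}$. This is the order
of the pole of $F$ at $e(x)$, a zero being counted as a pole of negative order.
At $x=0$ the function jumps from $1$ to $0$. Hence (iii) holds exactly when the
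nonzero jumps are alternately $-1$ and $+1$, which is (iv).
\end{proof}

\begin{lem}\label{lem-integral}
The sequences \eqref{fam1}, \eqref{fam2} and \eqref{fam3} consist of integers.
\end{lem}

\begin{proof}
With $s=ax$ and $t=bx$, the three step functions are
\begin{gather*}
 \floor{s+t}-\floor s-\floor t,\qquad
 \floor{2s}+\floor t-\floor s-\floor{2t}-\floor{s-t},\\
 \floor{2s}+\floor{2t}-\floor s-\floor t-\floor{s+t}.
\end{gather*}
Each has period $1$ in $s$ and in $t$, so we may take $0\le s,t<1$. The first is
then clearly nonnegative. The second is $\floor{2s}-\floor{2t}\ge0$ if $s\ge t$,
and $\floor{2s}-\floor{2t}+1\ge0$ if $s<t$. The third is nonnegative because
$s+t\le\max(2s,2t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-step}, assuming Theorem~\ref{thm-main}]
Let $M$ be the least common multiple of the $m_k$, and put $a_k=M/m_k$ and
$b_l=M/m_{N+l}$. These lists have no common entry and have greatest common
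divisor $1$. If their sums differ, then $\phi$ is unbounded. If their sums agree,
then $\phi(Mx)=f(x)$. By Lemma~\ref{lem-landau}, $\phi$ therefore has its values
in $\{0,1\}$ exactly when $(\ba,\bb)$ is one of the pairs described in
Theorem~\ref{thm-main}. Members of \eqref{fam2} and \eqref{fam3} in which a
factorial cancels may be disregarded, since what remains has $K=1$ and is a
binomial coefficient.

Finally, $(m_k)$ is the only tuple of positive integers with greatest common
divisor $1$ that is proportional to $(1/a_k;\,1/b_l)$. This gives the tuples in
the statement. The factor $\lambda$ appears because $\gcd(a\pm b,2ab)$ is $2$ when
$a$ and $b$ are both odd, and $1$ otherwise.
\end{proof}

\section{From factorial ratios to root lattices}\label{sec-lattice}

\begin{lem}\label{lem-weights}
Suppose that $F$ is interlacing, and let $\Omega$ be the set of its $d$ poles. The
numbers $w_\omega=-Q(\omega)/(\omega P'(\omega))$, for $\omega\in\Omega$, are real
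and positive, and
\[
 \sum_{\omega\in\Omega}w_\omega=2,\qquad
 \sum_{\omega\in\Omega}w_\omega\,\omega^{-k}=c_k\quad(k\ge1).
\]
\end{lem}

\begin{proof}
The poles are simple, so comparing residues gives
\begin{equation}\label{partial}
 F(z)=C+\sum_{\omega\in\Omega}\frac{w_\omega}{2}\cdot\frac{\omega+z}{\omega-z}
\end{equation}
for some constant $C$. The values $F(0)=1$ and $F(\infty)=-1$ show that $C=0$ and
$\sum w_\omega=2$. Expanding in powers of $z$ gives the formula for $c_k$.

The identity $1-e(y)=2|\sin\pi y|\,e^{\pi i(\{y\}-1/2)}$ shows that, outside a
discrete set,
\[
 F(e(x))=|F(e(x))|\,e^{\pi i(f(x)-1/2)}.
\]
Let $\omega=e(\alpha)$ be a pole. Then $f$ jumps from $0$ to $1$ at $\alpha$, so
$F(e(x))/i$ is real and positive for $x$ slightly larger than $\alpha$. By
\eqref{partial}, $F(e(x))/i$ is asymptotic to $\frac12w_\omega\cot\pi(x-\alpha)$
as $x\to\alpha$. Hence $w_\omega>0$.
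\end{proof}

\begin{defi}
A \emph{root lattice} is a lattice $\Lambda$ in a Euclidean space which has
integer inner products and is generated by its vectors of norm $2$. These vectors
are its \emph{roots}. It is \emph{indecomposable} if it is not the orthogonal sum
of two nonzero sublattices. We write $\det\Lambda$ for the determinant of the Gram
matrix of a basis.
\end{defi}

\begin{prop}\label{prop-lattice}
Suppose that $(\ba,\bb)$ is primitive and $F$ is interlacing. Then there is an
indecomposable root lattice $\Lambda$ of rank $d$, with an isometry
$g\colon\Lambda\to\Lambda$ and a root $v$, such that
\[
 F(z)=1+\sum_{k\ge1}\ip{v}{g^kv}z^k
 \qquad\text{and}\qquad
 \det\Lambda=\prod_{\omega\in\Omega}|Q(\omega)|.
\]
\end{prop}

\begin{proof}
Give $\C^\Omega$ its standard Hermitian product. Let
$v=(\sqrt{w_\omega})_{\omega\in\Omega}$, let $g$ be the unitary map that multiplies
the $\omega$-coordinate by $\omega$, and let $\Lambda$ be the group generated by
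the vectors $g^kv$, $k\in\Z$. By Lemma~\ref{lem-weights},
\[
 \ip{g^jv}{g^jv}=2,\qquad \ip{g^jv}{g^{j+k}v}=c_k\in\Z\quad(k\ge1).
\]
So the product is integer-valued on $\Lambda$, and all norms are even. Since
$P(g)=0$ and $P$ is monic with constant term $1$, the vectors
$v,gv,\dots,g^{d-1}v$ generate $\Lambda$. By Vandermonde's formula their Gram
determinant is
\[
 \prod_{\omega}w_\omega\prod_{\omega\ne\omega'}|\omega-\omega'|
 =\prod_\omega w_\omega|P'(\omega)|=\prod_\omega|Q(\omega)|\ne0,
\]
where $(\omega,\omega')$ runs over ordered pairs. Thus they form a basis, and
$\Lambda$ is a root lattice of rank $d$ in its real span.

Suppose that $\Lambda$ is an orthogonal sum of two sublattices. Since norms are
even, every root lies in one of the two. If $c_k\ne0$, then $g^jv$ and $g^{j+k}v$
lie in the same one, for every $j$. By Lemma~\ref{lem-unique}, the indices $k$ with
$c_k\neq0$ have greatest common divisor $1$. So all the $g^jv$ lie in one summand,
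and the other summand is zero.
\end{proof}

\begin{exa}
For Chebyshev's pair $\ba=(30,1)$, $\bb=(15,10,6)$ we have
\[
 F(z)=\frac{(1-z^2)\Phi_3\Phi_5}{\Phi_{30}}=1+z+z^2+z^3+z^4+z^5-z^{10}-\cdots.
\]
The Gram matrix is the symmetric Toeplitz matrix with first row
$(2,1,1,1,1,1,0,0)$. As noted in \cite{JRV}, this lattice is $E_8$.
\end{exa}

\section{Classifying the Integral Factorial Ratios}

\subsection{Root lattices and their isometries}
We need only the following part of the classical theory. We include the standard
argument.

\begin{lem}\label{lem-ADE}
Let $\Lambda$ be an indecomposable root lattice of rank $d\geq1$. Then either
\begin{enumerate}
\item $\Lambda$ embeds isometrically in some $\Z^n$ in such a way that every
isometry of $\Lambda$ is the restriction of a signed permutation; or
\item $(d,\det\Lambda)$ is one of $(4,4)$, $(6,3)$, $(7,2)$, $(8,1)$.
\end{enumerate}
\end{lem}

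\begin{proof}
Choose a linear form $\ell$ that vanishes on none of the finitely many roots. Call
a root $x$ \emph{positive} if $\ell(x)>0$, and \emph{simple} if it is positive and
is not a sum of two positive roots. By induction on $\ell$, every positive root is
a sum of simple roots, so the simple roots generate $\Lambda$. Distinct simple roots
$x,y$ satisfy $|\ip xy|\le1$ by the Cauchy--Schwarz inequality. If $\ip xy=1$, then
one of $x-y$ and $y-x$ is a positive root, and $x$ or $y$ is not simple. So
$\ip xy\in\{0,-1\}$.

A linear relation among simple roots can be written as
$\sum\lambda_xx=\sum\mu_yy$, with positive coefficients and with disjoint sets of
roots on the two sides. The inner product of the two sides is at most $0$, so both
sides vanish, and applying $\ell$ shows that both sums are empty. Hence the simple
roots form a basis.

Join two simple roots when their inner product is $-1$. The resulting graph is
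connected, since $\Lambda$ is indecomposable. It is a tree, since the sum of the
vertices of a cycle would have norm at most $0$. Suppose it had a vertex of degree
at least $4$, or two vertices of degree $3$. It would then contain a path of $k\ge1$
vertices with four more vertices attached, two at each end. Twice the sum of the
path plus the sum of these four vertices would have norm $8k+8-8(k-1)-16=0$, which
is impossible.

So the graph is either a path, or consists of a central vertex with three arms of
$p-1$, $q-1$ and $r-1$ further vertices, where $2\le p\le q\le r$. A path of $k-1$
vertices has Gram determinant $k$. In the three-armed case $d=p+q+r-2$, and
expansion at the central vertex gives
\begin{align*}
 \det\Lambda&=2pqr-(p-1)qr-p(q-1)r-pq(r-1)\\
            &=pqr\left(\frac1p+\frac1q+\frac1r-1\right).
\end{align*}
This is positive only if $(p,q,r)$ is $(2,2,r)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$.
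The triple $(2,2,2)$ and the last three triples give (ii). In the remaining cases we
use the fact that an isometry $g$ of $\Lambda$ preserves the dual lattice.

If $(p,q,r)=(2,2,d-2)$ with $d\ge5$, then the vectors $\epsilon_i-\epsilon_{i+1}$
$(1\le i<d)$ and $\epsilon_{d-1}+\epsilon_d$ have the required Gram matrix. So
$\Lambda=\{x\in\Z^d:\sum x_i\text{ is even}\}$. The dual lattice is
$\Z^d\cup(\Z+\frac12)^d$. Since $d>4$, its only vectors of norm $1$ are the
$\pm\epsilon_i$, and so $g$ permutes them.

If the graph is a path, then the vectors $\epsilon_i-\epsilon_{i+1}$ $(1\le i\le d)$
have the required Gram matrix. So $\Lambda=\{x\in\Z^{d+1}:\sum x_i=0\}$. For $d=1$
we have $g=\pm1$, so let $d\ge2$. The dual lattice consists of the orthogonal
projections $\bar x$ of the vectors $x\in\Z^{d+1}$ to the span of $\Lambda$, and
\[
 (d+1)\ip{\bar x}{\bar x}=\sum_{i<j}(x_i-x_j)^2.
\]
If $\bar x\ne0$, the sum is at least $d$, with equality exactly when $d$ of the
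coordinates agree and the remaining one differs from them by $1$. The shortest
nonzero dual vectors are therefore the $\pm\bar\epsilon_i$, and
$g\bar\epsilon_i=\pm\bar\epsilon_{\pi(i)}$ for a permutation $\pi$. All the signs
agree, because $\ip{\bar\epsilon_i}{\bar\epsilon_j}<0$ for $i\ne j$. Thus $g$ or $-g$
is the restriction of a permutation of the coordinates.
\end{proof}

\subsection{The two cases}
In this subsection $(\ba,\bb)$ is primitive, $F$ is interlacing, and $\Lambda$, $g$
and $v$ are given by Proposition~\ref{prop-lattice}.

\begin{lem}\label{lem-families}
If $\Lambda$ is in case \textup{(i)} of Lemma~\ref{lem-ADE}, then $F$ is one of the
functions \eqref{Ffam}, with $\gcd(a,b)=1$.
\end{lem}

\begin{proof}
Regard $g$ as a signed permutation of $\Z^n$. Since $v$ has norm $2$, we have
$v=x+y$ for two orthogonal vectors $x,y$ among the $\pm\epsilon_i$. The expression
\[
 S(s,t)=\tfrac12\ip st+\sum_{k\ge1}\ip{s}{g^kt}z^k
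\]
is bilinear in $s$ and $t$, and $F=S(v,v)$. Let $a\ge1$ be least such that
$g^ax=\sigma x$ for a sign $\sigma$. Then $\ip{x}{g^kx}$ is $\sigma^{k/a}$ if $a$
divides $k$, and $0$ otherwise, so
\[
 S(x,x)=\frac12\cdot\frac{1+\sigma z^a}{1-\sigma z^a}.
\]

Suppose first that $y$ is not of the form $\pm g^kx$. Then $S(x,y)=S(y,x)=0$. Define
$b$ and $\tau$ from $y$ as $a$ and $\sigma$ were defined from $x$. We get
\[
 F=\frac12\cdot\frac{1+\sigma z^a}{1-\sigma z^a}
  +\frac12\cdot\frac{1+\tau z^b}{1-\tau z^b}
  =\frac{1-\sigma\tau z^{a+b}}{(1-\sigma z^a)(1-\tau z^b)}.
\]
Since $F(1)=0$, we must have $\sigma=\tau=-1$. This is the third function in
\eqref{Ffam}.

Otherwise $y=\tau g^bx$ for a sign $\tau$ and some $b$ with $0<b<a$. Then
\[
 S(y,y)=S(x,x),\qquad S(y,x)=\frac{\tau z^b}{1-\sigma z^a},\qquad
 S(x,y)=\frac{\sigma\tau z^{a-b}}{1-\sigma z^a},
\]
and adding the four terms gives
\[
 F=\frac{(1+\tau z^b)(1+\sigma\tau z^{a-b})}{1-\sigma z^a}.
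\]
If $\sigma=1$, then $F(1)=0$ forces $\tau=-1$, and we have the first function in
\eqref{Ffam} with parameters $b$ and $a-b$. If $\sigma=-1$, the two signs in the
numerator are opposite. We then have the second function, after exchanging $b$ and
$a-b$ if necessary.

In each case the parameters are coprime, by Lemma~\ref{lem-unique}.
\end{proof}

To treat the other case we separate out the real roots of $P$ and $Q$. All roots are
simple, the nonreal ones come in conjugate pairs, and $1$ is a root of $Q$ but not
of $P$. Hence
\begin{equation}\label{shape}
 F=\frac{(1-z^2)\,Q_0}{P_0}\quad(d\text{ even}),\qquad
 F=\frac{(1-z)\,Q_0}{(1+z)\,P_0}\quad(d\text{ odd}),
\end{equation}
where $P_0$ and $Q_0$ are products of distinct $\Phi_m$ with $m\ge3$.

The \emph{angles} of a polynomial are the arguments, in degrees, of its roots in the
upper half-plane. The \emph{gaps} of $P_0$ are the open intervals between its
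consecutive angles, together with the interval from its last angle to $180$ when $d$
is odd. There are as many gaps as $Q_0$ has angles, and a function of the form
\eqref{shape} is interlacing exactly when $Q_0$ has one angle in each gap.
Table~\ref{tab-angles} lists every $\Phi_m$ with $m\ge3$ and degree at most $8$.

\begin{table}[ht]
\caption{Cyclotomic polynomials of degrees $2$, $4$, $6$ and $8$. The angles for
$m=7$ and $m=14$ are rounded, which affects no comparison.}\label{tab-angles}
\small
\begin{tabular}{r|l|c||r|l|c}
$m$&angles&$\Phi_m(1),\Phi_m(-1)$&$m$&angles&$\Phi_m(1),\Phi_m(-1)$\\\hline
3 &120     &3, 1& 7 &51.4, 102.9, 154.3      &7, 1\\
4 &90      &2, 2& 9 &40, 80, 160             &3, 1\\
6 &60      &1, 3& 14&25.7, 77.1, 128.6       &1, 7\\
  &        &    & 18&20, 100, 140            &1, 3\\\hline
5 &72, 144 &5, 1& 15&24, 48, 96, 168         &1, 1\\
8 &45, 135 &2, 2& 16&22.5, 67.5, 112.5, 157.5&2, 2\\
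10&36, 108 &1, 5& 20&18, 54, 126, 162        &1, 1\\
12&30, 150 &1, 1& 24&15, 75, 105, 165        &1, 1\\
  &        &    & 30&12, 84, 132, 156        &1, 1
\end{tabular}
\end{table}

\begin{lem}\label{lem-sporadic}
If $\Lambda$ is in case \textup{(ii)} of Lemma~\ref{lem-ADE}, then $F$ is either the
second function in \eqref{Ffam} with $(a,b)=(4,1)$ or $(4,3)$, or one of the $52$
functions recorded in Table~\ref{tab-sporadic}. All $52$ of these are interlacing.
\end{lem}

\begin{proof}
The product of $Q_0(\omega)$ over the roots $\omega$ of $P_0$ is an integer. The
formula $\det\Lambda=\prod_{\omega\in\Omega}|Q(\omega)|$ therefore shows that
\[
 P_0(1)P_0(-1)\mid\det\Lambda\quad(d\text{ even}),\qquad
 2P_0(1)Q_0(-1)\mid\det\Lambda\quad(d\text{ odd}).
\]
Since no factor is repeated, the values in Table~\ref{tab-angles} leave only the
following possibilities:
\[
\begin{array}{ll}
 d=4,\ \det\Lambda=4:& P_0\in\{\Phi_8,\ \Phi_{12}\};\\
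 d=6,\ \det\Lambda=3:& P_0\in\{\Phi_9,\ \Phi_{18},\ \Phi_3\Phi_{12},\ \Phi_6\Phi_{12}\};\\
 d=7,\ \det\Lambda=2:& P_0\in\{\Phi_{14},\ \Phi_{18},\ \Phi_6\Phi_{10},\ \Phi_6\Phi_{12}\}
                       \text{ and}\\
                     & Q_0\in\{\Phi_7,\ \Phi_9,\ \Phi_3\Phi_5,\ \Phi_3\Phi_{12}\};\\
 d=8,\ \det\Lambda=1:& P_0\in\{\Phi_{15},\ \Phi_{20},\ \Phi_{24},\ \Phi_{30}\}.
\end{array}
\]
For even $d$ we can use the substitution $z\mapsto-z$, which also appears in
\cite{B,S}. It preserves the form \eqref{shape}, interlacing, and the property of
being a series in $z^r$. It exchanges $\Phi_m$ with $\Phi_{2m}$ for odd $m\ge3$, and
fixes $\Phi_m$ when $4\mid m$. So we may omit $P_0=\Phi_{18}$ and $\Phi_6\Phi_{12}$
for $d=6$, and $P_0=\Phi_{15}$ for $d=8$, and recover them at the end.

Eleven choices of $P_0$ remain. For each, Table~\ref{tab-gaps} lists the candidates
$Q_0$ that have one angle in each gap. It is read directly from
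Table~\ref{tab-angles}, the candidates being as follows.
\begin{itemize}
\item For $d=4$: the three quadratics $\Phi_3,\Phi_4,\Phi_6$.
\item For $d=6$: the four quartics $\Phi_5,\Phi_8,\Phi_{10},\Phi_{12}$ and the three
products of two quadratics.
\item For $d=7$: the four polynomials displayed above.
\item For $d=8$: the four sextics $\Phi_7,\Phi_9,\Phi_{14},\Phi_{18}$, the product
$\Phi_3\Phi_4\Phi_6$, and the products of a quartic with a quadratic. In each of the
three rows, a product of the last kind succeeds exactly when the quartic occupies the
two outer gaps and the quadratic occupies the middle one.
\end{itemize}

\begin{table}[ht]
\caption{The candidates $Q_0$ with one angle in each gap. A product of two sets in
braces stands for all products with one factor from each.}\label{tab-gaps}
\small
\begin{tabular}{c|l|l|l|l}
$d$&$P_0$&ends of the gaps&$Q_0$ retained&$Q_0$ discarded\\\hline
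4&$\Phi_8$&45, 135&$\Phi_3,\ \Phi_6$&$\Phi_4$\\
 &$\Phi_{12}$&30, 150&$\Phi_3,\ \Phi_6$&$\Phi_4$\\\hline
6&$\Phi_9$&40, 80, 160&$\Phi_5,\ \Phi_8,\ \Phi_4\Phi_6$&$\Phi_3\Phi_6$\\
 &$\Phi_3\Phi_{12}$&30, 120, 150&$\Phi_5,\ \Phi_8$&\\\hline
7&$\Phi_{14}$&25.7, 77.1, 128.6, 180&$\Phi_9,\ \Phi_3\Phi_5,\ \Phi_3\Phi_{12}$&$\Phi_7$\\
 &$\Phi_{18}$&20, 100, 140, 180&$\Phi_7,\ \Phi_3\Phi_5,\ \Phi_3\Phi_{12}$&\\
 &$\Phi_6\Phi_{10}$&36, 60, 108, 180&$\Phi_7,\ \Phi_9$&\\
 &$\Phi_6\Phi_{12}$&30, 60, 150, 180&$\Phi_7,\ \Phi_9$&\\\hline
8&$\Phi_{30}$&12, 84, 132, 156&$\Phi_7,\ \Phi_{18},$&\\
 &&&$\{\Phi_3,\Phi_4\}\{\Phi_5,\Phi_8,\Phi_{12}\}$&\\[2pt]
 &$\Phi_{20}$&18, 54, 126, 162&$\Phi_7,\ \Phi_9,\ \Phi_{14},\ \Phi_{18},$
   &$\Phi_4\Phi_8,\ \Phi_4\Phi_{12}$\\
 &&&$\{\Phi_3,\Phi_6\}\{\Phi_8,\Phi_{12}\}$&\\[2pt]
 &$\Phi_{24}$&15, 75, 105, 165&$\Phi_7,\ \Phi_9,\ \Phi_{14},\ \Phi_{18},$
   &$\Phi_4\Phi_8,\ \Phi_4\Phi_{12},$\\
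 &&&$\Phi_4\Phi_5,\ \Phi_4\Phi_{10}$&$\Phi_3\Phi_4\Phi_6$
\end{tabular}
\end{table}

The entries of the last column are excluded by primitivity and
Lemma~\ref{lem-unique}. For $d=4$ and $d=8$ they make $F$ an even function. For $d=6$
the entry gives $F=(1-z^6)/(1+z^3+z^6)$, and for $d=7$ it gives $F=(1-z^7)/(1+z^7)$.

The retained entries of the first row give
\[
 F=\frac{(1+z)(1-z^3)}{1+z^4}\qquad\text{and}\qquad F=\frac{(1+z^3)(1-z)}{1+z^4},
\]
which are the two family members in the statement. The other rows, together with the
images under $z\mapsto-z$ of the rows for $\Phi_9$, $\Phi_3\Phi_{12}$ and $\Phi_{30}$,
give
\[
 2+2(3+2)+(3+3+2+2)+(2\cdot8+8+6)=2+10+10+30=52
\]
interlacing functions. These are the functions in Table~\ref{tab-sporadic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that every $u_n$ is an integer. Then $F$ is interlacing by
Lemma~\ref{lem-landau}, so Proposition~\ref{prop-lattice} applies. By
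Lemmas~\ref{lem-ADE}, \ref{lem-families} and~\ref{lem-sporadic}, either $F$ is one of
the functions \eqref{Ffam} with $\gcd(a,b)=1$, or $F$ occurs in
Table~\ref{tab-sporadic}. Lemma~\ref{lem-unique} then gives (i) or (ii).

Conversely, the sequences in (i) are integral by Lemma~\ref{lem-integral}. Those in
(ii) are integral by the last assertion of Lemma~\ref{lem-sporadic} together with
Lemma~\ref{lem-landau}.
\end{proof}

\section{A Table of the Sporadic Ratios}

Table~\ref{tab-sporadic} records the $52$ functions found in
Lemma~\ref{lem-sporadic}. The columns $P_0$ and $Q_0$ give the indices of the
cyclotomic factors, so that $3,12$ stands for $\Phi_3\Phi_{12}$. The lists $\ba$ and
$\bb$ are obtained by substituting
\[
 \Phi_m(z)=\prod_{k\mid m}(1-z^k)^{\mu(m/k)}\qquad(m\ge2)
\]
into \eqref{shape} and cancelling, where $\mu$ is the M\"obius function. The rows are
numbered as in \cite[Table 2]{B}.

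\begin{table}[ht]
\caption{The $52$ sporadic pairs.}\label{tab-sporadic}
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{r|l|c|l|l||r|l|c|l|l}
\#&$\ba;\ \bb$&$d$&$P_0$&$Q_0$&\#&$\ba;\ \bb$&$d$&$P_0$&$Q_0$\\\hline
1 &12,1; 6,4,3          &4&12  &3   &27&15,4; 8,6,5           &8&15&6,8\\
2 &12,3,2; 6,6,4,1      &4&12  &6   &28&30,5,4; 15,10,8,6     &8&30&3,8\\
3 &12,1; 8,3,2          &6&6,12&8   &29&15,2; 10,4,3          &8&15&4,10\\
4 &12,3; 8,6,1          &6&3,12&8   &30&30,3,2; 15,10,6,4     &8&30&4,5\\
5 &12,3; 6,5,4          &6&3,12&5   &31&30,1; 15,10,6         &8&30&3,5\\
6 &12,5; 10,4,3         &6&6,12&10  &32&15,2; 10,6,1          &8&15&6,10\\
7 &18,1; 9,6,4          &6&18  &3,4 &33&15,7; 14,5,3          &8&15&14\\
8 &9,2; 6,4,1           &6&9   &4,6 &34&30,5,3; 15,10,7,6     &8&30&7\\
9 &9,4; 8,3,2           &6&9   &8   &35&30,5,3; 15,12,10,1    &8&30&4,12\\
10&18,4,3; 9,8,6,2      &6&18  &8   &36&15,6,1; 12,5,3,2      &8&15&4,12\\
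11&9,1; 5,3,2           &6&9   &5   &37&15,1; 8,5,3           &8&15&4,8\\
12&18,5,3; 10,9,6,1     &6&18  &10  &38&30,5,3,2; 15,10,8,6,1 &8&30&4,8\\
13&18,4; 12,9,1         &7&18  &3,12&39&20,3; 12,10,1         &8&20&6,12\\
14&12,2; 9,4,1          &7&6,12&9   &40&20,6,1; 12,10,3,2     &8&20&3,12\\
15&18,2; 9,6,5          &7&18  &3,5 &41&20,1; 10,8,3          &8&20&3,8\\
16&10,6; 9,5,2          &7&6,10&9   &42&20,3,2; 10,8,6,1      &8&20&6,8\\
17&14,3; 9,7,1          &7&14  &9   &43&20,1; 10,7,4          &8&20&7\\
18&18,3,2; 9,7,6,1      &7&18  &7   &44&20,7,2; 14,10,4,1     &8&20&14\\
19&12,2; 7,4,3          &7&6,12&7   &45&20,3; 10,9,4          &8&20&9\\
20&14,6,4; 12,7,3,2     &7&14  &3,12&46&20,9,6; 18,10,4,3     &8&20&18\\
21&14,1; 7,5,3          &7&14  &3,5 &47&24,1; 12,8,5          &8&24&4,5\\
22&10,6,1; 7,5,3,2      &7&6,10&7   &48&24,5,2; 12,10,8,1     &8&24&4,10\\
23&15,1; 9,5,2          &8&15  &9   &49&24,4,1; 12,8,7,2      &8&24&7\\
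24&30,9,5; 18,15,10,1   &8&30  &18  &50&24,7,4; 14,12,8,1     &8&24&14\\
25&15,4; 12,5,2         &8&15  &6,12&51&24,4,3; 12,9,8,2      &8&24&9\\
26&30,5,4; 15,12,10,2   &8&30  &3,12&52&24,9,6,4; 18,12,8,3,2 &8&24&18
\end{tabular}
\end{table}

\end{document}
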